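\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{algorithm}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Far}{\mathcal{F}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
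\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Integral differential forms without regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a curve over a number field, we show that its lattice of integral differential forms can be computed at any prime in deterministic polynomial time. Computing it at all primes at once is polynomial-time equivalent to finding the largest squarefree divisor of an integer. We build on the work of Kunzweiler and Wewers, who treat tame superelliptic curves using models with rational singularities. We prove that a curve of genus $g$ over a local field, with a rational point, has such a model with at most $g$ components counted with multiplicity. This bound is optimal. For tame covers of the line we express the lattice by traces. For wild covers we show that no polynomial in the coefficients can take over the role of the branch divisor.

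\vspace{2ex}\noindent
2020 {\em Mathematics Subject Classification}. Primary 11G20. Secondary: 11Y16, 14J17, 14Q05.
\end{abstract}

\section{Introduction}

\subsection{Rational singularities and integral differential forms}

Let $K$ be a complete discretely valued field, with valuation ring $\oo_K$, uniformizer $\pi$ and residue field $k$. Let $Y_K$ be a smooth, projective and geometrically connected curve of genus $g\geq1$, with function field $F_Y$. A {\em model} is a normal, proper and flat $\oo_K$-scheme $Y$ with generic fiber $Y_K$. Its canonical sheaf defines a lattice
\[
   M_Y:=H^0(Y,\omega_{Y/\oo_K})\subset M_K:=H^0(Y_K,\Omega_{Y_K/K}).
\]
All models with only rational singularities, among them the regular ones, give the same lattice $M$, and $M\subset M_Y$ for every $Y$ (\cite[\S1.1]{KW}). This is the lattice of {\em integral differential forms}. It is needed to normalize the periods in the conjecture of Birch and Swinnerton-Dyer.

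Kunzweiler and Wewers compute $M$ for the curves $y^n=f(x)$ with $n$ invertible in $\oo_K$. They construct a regular model of $\PP^1_K$ on which the branch locus and the special fiber have normal crossings, show that its normalization in $F_Y$ has rational singularities, and read off $M$ from its components (\cite[Theorems 1.5 and 4.14]{KW}). Explicit bases of $M$ are known for hyperelliptic curves with special cluster pictures (\cite{Kun}, \cite{Mus1}) and under a nondegeneracy condition (\cite{Dok}). Otherwise one goes through a regular model, as in \cite{vB}. Such models have been made explicit for hyperelliptic curves in odd residue characteristic (\cite{Mus2}), for tame cyclic covers (\cite{OS}), and for double covers in any residue characteristic (\cite{Liu25}).

We know of no published polynomial bound for the cost of computing $M$ for an arbitrary curve. Moreover, constructing a regular model over a number field involves finding the bad primes and the singular points above them. This means factoring integers, and factoring polynomials over finite fields. Neither is known to be possible in deterministic polynomial time.

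\subsection{Arbitrary curves}

Our main result determines the complexity of the problem. We write $\rad(D)$ for the largest squarefree divisor of an integer $D\geq1$.

\begin{thm}\label{thm:main}
Consider curves of positive genus over number fields $L$, given by a defining polynomial for $L$ and a possibly singular plane equation, both in dense representation. Let $M=H^0(Y,\omega_{Y/\OO_L})$, where $Y$ is a regular model over $\OO_L$.
\begin{enumerate}[(a)]
\item Given the curve and a prime $p$ in binary, a basis of $M\otimes\ZZ_{(p)}$ can be computed in deterministic polynomial time.
\item Computing a $\ZZ$-basis of $M$ and computing the function $\rad$ are equivalent under deterministic polynomial-time reductions.
\end{enumerate}
\end{thm}

Neither the genus nor the field is fixed here. Thus $M$ is exactly as hard to compute as a ring of integers, for which the same two statements are known (\cite{Chi}, \cite{BL}).

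To explain the method we return to the field $K$. For a nonconstant $z\in F_Y$, let $Y_z$ be the normalization in $F_Y$ of the line $\PP^1_{\oo_K}$ with coordinate $z$. Put $M(z):=M_{Y_z}$, and let $\BB_z$ be the integral closure of $\oo_K[z]$ in $F_Y$. If $dz\neq0$, duality for the finite map $z$ gives
\begin{equation}\label{eq:trace}
  M(z)=\{\omega\in M_K\mid \Tr_{F_Y/K(z)}(h\,\omega/dz)\in\oo_K[z]\ \text{ for all } h\in\BB_z\}.
\end{equation}
We call a cover $x:Y_K\to\PP^1_K$ of degree $n$ {\em tame} if it is tamely ramified along every vertical component of every model of $\PP^1_K$. This holds in the setting of \cite{KW}. It also holds if the characteristic of $k$ is zero or exceeds $n$.

\begin{thm}\label{thm:formula}
Let $x:Y_K\to\PP^1_K$ be a separable cover of degree $n$, and put $N:=g+n-1$.
\begin{enumerate}[(a)]
\item If the cover is tame and $G\in K[x]$ is nonconstant and vanishes at all finite branch points, then
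\[
    M=\bigcap_{1\leq a\leq N,\ b\in\ZZ} M(G^a/\pi^b).
\]
\item In general, after rescaling $x$, Algorithm \ref{alg:search} produces at most $1+cnN^3$ functions $z=\phi^a/\pi^b$, with $\phi\in\oo_K[x]$ and $a,\deg\phi\leq N$, such that $M=\bigcap_z M(z)$. Here $c$ is the constant in \eqref{eq:c}.
\end{enumerate}
\end{thm}

The polynomials $\phi$ in (b) are found one after the other. One might hope to avoid this by enlarging the branch divisor in \cite[Theorem 1.5]{KW}, in the way that the monodromy polynomial of \cite{LM} locates the stable reduction of certain wild covers. This is impossible.

\begin{thm}\label{thm:no}
Let $p$ be a prime, $n=p^2$, and $0\neq H\in\QQ_p[T,x]$. There are a finite unramified extension $K/\QQ_p$ and $\alpha\in\oo_K^\times$, with $H(\alpha,x)\neq0$, such that the curve $Y_K:\ y^n=px^n+\alpha$ has the following property. On some regular model $X$ of $\PP^1_K$, the special fiber and the closures of the branch points and of the zeroes of $H(\alpha,x)$ form a normal crossing divisor, and yet the normalization $Y$ of $X$ in $F_Y$ has $M_Y\neq M$.
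\end{thm}

\subsection{Small models}

Theorem \ref{thm:formula} rests on the fact that a model with rational singularities can be much smaller than a regular one. Let $V(Y)$ be the set of valuations $w$ attached to the vertical components $E_w$ of a model $Y$, normalized by $w(\pi)=1$. Let $e_w$ be the multiplicity of $E_w$, so that $w$ has value group $e_w^{-1}\ZZ$. Let $f_w$ be the degree over $k$ of the algebraic closure of $k$ in the residue field $k(w)$.

\begin{thm}\label{thm:small}
\begin{enumerate}[(a)]
\item If $Y_K$ has a divisor of degree $d\geq g$, then the minimal regular model dominates a model $Y$ with only rational singularities such that
\[
    \sum_{w\in V(Y)}e_wf_w\leq d .
\]
\item If $k$ is algebraically closed and $Y_K$ has a divisor of degree one, then there is a function $z$ of degree $2g$ such that $Y_z$ has only rational singularities. In particular $M=M(z)$.
\end{enumerate}
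\end{thm}

\begin{proof}
(a) We only use that $Y_K$ is connected and has a line bundle $\LL_K$ of degree $d>0$ with $\chi(\LL_K)>0$. Extend it to a line bundle $\LL$ on the minimal regular model $Y^{\min}$, and let $F$ be the divisor of $\pi$. For effective vertical divisors $Z$ consider
\[
   q(Z):=\chi(\LL|_Z)=\LL\cdot Z-\tfrac12\, Z\cdot(Z+\omega_{Y^{\min}/\oo_K}),
\]
where $\chi$ is computed with lengths over $\oo_K$. Write $Z=Z'+sF$, where $s\in\QQ_{\geq0}$ and $Z'\geq0$ omits a component. Then $q(Z)=q(Z')+s\chi(\LL_K)$. The intersection form is negative definite on the divisors omitting a given component. Hence $q(Z)\to\infty$ as $Z$ grows, and $q$ attains its minimum on a finite set of divisors $Z\geq0$. Let $Z_0$ be maximal among them, and put $\LL_0:=\LL(-Z_0)$. Then
\begin{equation}\label{eq:stable}
   \chi(\LL_0|_Z)=q(Z_0+Z)-q(Z_0)\geq1\qquad\text{for all vertical } Z>0 .
\end{equation}
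For $Z=E_w$ this gives $\LL_0\cdot E_w>-\chi(\OO_{E_w})\geq -f_w$. As $\LL_0\cdot E_w$ is a multiple of $f_w$, it is nonnegative. Let $W$ be the set of $w$ for which it is positive. Since $\LL_0\cdot F=d$, the set $W$ is nonempty and $\sum_{w\in W}e_wf_w\leq d$. By \eqref{eq:stable}, every $Z>0$ supported on the other components has $\chi(\OO_Z)\geq1$. By Artin's criterion (\cite[Theorem 27.1]{Lip}), this means that these components contract to rational singularities.

(b) Take $d=g$ in (a), so that $\chi(\LL_0|_F)=1$. The multiplicities of $F$ have greatest common divisor one, so $h^0(\OO_F)=1$ (\cite[Corollary 9.1.24]{Liu}). Hence the component $P$ of $\Pic_F$ containing $\LL_0|_F$ is smooth and irreducible of dimension $g$. On any projective curve, the scheme of effective Cartier divisors of degree $m$ has tangent space $H^0(\OO_D(D))$ at $D$, and so has dimension at most $m$. Similarly, the divisors through a given point form a scheme of dimension at most $m-1$.

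Let $s$ be a nonzero section of some $\mathcal N\in P$. Let $Z<F$ be the largest divisor on which $s$ vanishes, and suppose that $Z>0$. Then $s$ defines an effective Cartier divisor on $Z':=F-Z$ in the class $\mathcal N(-Z)|_{Z'}$. By \eqref{eq:stable} its degree is
\[
   1-\chi(\mathcal N|_Z)-\chi(\OO_{Z'})<h^1(\OO_{Z'})=\dim\Pic^0_{Z'} .
\]
Since $\Pic^0_F\to\Pic^0_{Z'}$ is surjective, this does not happen for general $\mathcal N$. So every nonzero section of a general $\mathcal N$ defines a Cartier divisor of degree $g$ on $F$.

Fix a closed point $y\in F$. By the dimension bound, for general $\mathcal N$ no such divisor contains $y$. Then $h^0(\mathcal N)\leq1$, hence $h^0(\mathcal N)=1$, $h^1(\mathcal N)=0$, and $\mathcal N$ is generated by its section at $y$. We may write $\LL_0^{2}|_F=\mathcal N_1\otimes\mathcal N_2$ with both factors general in this sense. It follows that $\LL_0^{2}|_F$ has no $H^1$ and, $y$ being arbitrary, no base points. Choose two sections without common zero and lift them to $Y^{\min}$. They define a morphism $z:Y^{\min}\to\PP^1_{\oo_K}$ of degree $2g$ which contracts exactly the components outside $W$. So $Y_z$ is the model found in (a).
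\end{proof}

\begin{rem}
In (a) one can take $d=g$ if $Y_K$ has a rational point, and $d=2g-2$ whenever $g\geq2$. The bounds $g$ and $2g$ are optimal for every $g$. Indeed, let $Y_K$ reduce to a chain of $g$ elliptic curves. None of them can be contracted to a rational singularity, and in (b) the function $z$ must have degree at least two on each. Part (b) generalizes the minimal Weierstrass model of an elliptic curve. The analogue of \eqref{eq:stable} for complex surface singularities is the criterion of Nagy and N\'emethi for the dominance of the Abel map (\cite{NN}).
\end{rem}

The rest of the paper has four sections. In \S\ref{sec:val} we recall MacLane valuations and prove two estimates. In \S\ref{sec:covers} we prove Theorem \ref{thm:formula}, and in \S\ref{sec:comp} we deduce Theorem \ref{thm:main}. In \S\ref{sec:ex} we give examples and prove Theorem \ref{thm:no}. We analyze running times only over number fields. The exponents are not optimized, and the algorithm has not been implemented.

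\section{MacLane valuations}\label{sec:val}

\subsection{Conventions}

In view of \S\ref{sec:comp}, we now allow $Y_K$ to be any smooth projective curve whose geometric components have positive genus. Then $F_Y$ is a product of fields. We put $g:=\dim_KM_K$, so that $1-g\leq\chi(\OO_{Y_K})\leq0$. We fix a separable cover $x:Y_K\to\PP^1_K$ of degree $n$ and put $N:=g+n-1$. Let $\Far_N$ be the set of rational numbers with denominator at most $N$.

Valuations in some $V(Y)$ are called {\em geometric}. Every finite set of them which meets each connected component equals $V(Y)$ for a unique model $Y$ (\cite[\S3.1]{KW}). Let $w(\omega)\in e_w^{-1}\ZZ$ be the order of $\omega$ along $E_w$, as a section of the canonical sheaf. Then
\[
   M_Y=\{\omega\in M_K\mid w(\omega)\geq0\ \text{ for all } w\in V(Y)\}.
\]
We will use the following fact (\cite[Proposition 1.2]{Lip}), where regular points count as rational singularities.
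\begin{enumerate}
\item[(R)] If $Y'$ dominates $Y$, then all points of $Y'$ above a rational singularity of $Y$ are rational singularities.
\end{enumerate}
On each connected component of $Y_K$, apply the proof of Theorem \ref{thm:small}(a) to the least positive power of $x^*\OO(1)$ with $\chi>0$. Its degree is at most $N$. We obtain a set
\begin{equation}\label{eq:W}
   W\subset V(Y^{\min}),\qquad e_w\leq N\ \text{ for all } w\in W,
\end{equation}
which defines a model with only rational singularities. We fix $W$ from now on. It occurs only in proofs and is never computed.

\subsection{Residue classes and key polynomials}

A {\em MacLane valuation} is a geometric valuation $v$ of $K(x)$ with $v(x)\geq0$. The zero $\xi$ of a monic irreducible polynomial in $\oo_K[x]$ gives a pseudovaluation $v_\xi$, by evaluation at $\xi$. All these are ordered by comparing values on $K[x]$. The least element is the Gauss valuation $v_0$. Any two elements have an infimum, and the elements below a given one are totally ordered (\cite[\S2.5]{KW}).

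Let $X_v$ be the model of $\PP^1_K$ with $V(X_v)=\{v\}$, and $Y_v$ its normalization in $F_Y$. The elements $v'>v$ are partitioned into the {\em residue classes at $v$}. We recall three facts from \cite[Theorem 5.1]{Mac} and \cite[\S2.4, Lemmas 3.6 and 3.7]{KW}.
\begin{enumerate}
\item[(V1)] Two elements $>v$ lie in the same class if and only if their infimum is $>v$. The classes $U$ correspond to the closed points $x_U\in X_v$ outside the closure of $\infty$. A valuation has center $x_U$ if and only if it lies in $U$, and $\xi$ specializes to $x_U$ if and only if $v_\xi\in U$.
\item[(V2)] For $h\in K[x]$, the condition $v'(h)>v(h)$ is independent of $v'\in U$. If it holds, we say that $h$ {\em vanishes on $U$}. The monic polynomials of least degree which vanish on $U$ are the {\em key polynomials} of $U$. They are integral and irreducible, and their zeroes specialize to $x_U$.
\item[(V3)] If $\phi$ is a key polynomial of $U$ and $t>v(\phi)$ is rational, then the augmentation $v_{\phi,t}\in U$ has $v_{\phi,t}(\phi)=t$. We have $v'\geq v_{\phi,t}$ if and only if $v'(\phi)\geq t$.
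\end{enumerate}
We also write $v_{x,0}:=v_0$. Let $v=v_{\phi,t}$ and $t=b/a$. The zero and polar divisors of $z=\phi^a/\pi^b$ on $X_v$ are horizontal and disjoint. So $z$ defines a finite map $X_v\to\PP^1_{\oo_K}$, and
\begin{equation}\label{eq:Yv}
    Y_v=Y_z .
\end{equation}

\subsection{Two estimates}

Following \cite{MN}, put $\wt_w(\omega):=w(\omega)+1/e_w$. Then $w(\omega)\geq0$ if and only if $\wt_w(\omega)>0$; compare \cite{KMW}. The next lemma is familiar, and we include a proof for completeness.

\begin{lem}\label{lem:mono}
If $v\leq v'$ are MacLane valuations, then $\wt_v(dx)\leq\wt_{v'}(dx)$.
\end{lem}

\begin{proof}
Both valuations appear on a model $X$ obtained from $\PP^1_{\oo_K}$ by blowing up closed points. Its components form a tree with root $v_0$. Blowing up a point which lies only on $E_u$ creates a leaf of weight $\wt_u(dx)+1/e_u$. Blowing up $E_u\cap E_{u'}$ inserts a vertex of weight
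\[
   \frac{e_u\wt_u(dx)+e_{u'}\wt_{u'}(dx)}{e_u+e_{u'}} .
\]
By induction, the weight increases away from the root. If $v_0<v<v'$, then $X\to X_v$ contracts $E_{v_0}$ and $E_{v'}$ to different points, by (V1). So $v$ lies on the path from $v_0$ to $v'$.
\end{proof}

Let $\BB_x^\vee$ be the trace dual of $\BB_x$ over $\oo_K[x]$, and let $\DD:=\{h\mid h\BB_x^\vee\subset\BB_x\}$ be the different. Since $Y_K$ is smooth, the invertible module $\BB_x^\vee[1/\pi]$ is generated by the derivatives $db/dx$ with $b\in\BB_x$. So we may fix an integer $c\geq0$ for which there is a relation
\begin{equation}\label{eq:c}
    \pi^c=\sum_i h_i\,\frac{db_i}{dx},\qquad h_i\in\DD,\quad b_i\in\BB_x .
\end{equation}

\begin{prop}\label{prop:depth}
If $w\in V(Y^{\min})$ and $w(x)\geq0$, then $w(G)\leq v_0(G)+cn\deg G$ for all nonzero $G\in\oo_K[x]$.
\end{prop}

\begin{proof}
By Hensel's lemma, $G$ is the product of $\pi^{v_0(G)}$, a monic integral polynomial, and a polynomial whose reduction is a nonzero constant. So we may assume that $G$ is monic and nonconstant.

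We first show that $w(h)\geq w(dx)$ for $h\in\DD$. We work on the connected component of $w$ and may assume $h\neq0$ there. The minimal desingularization $\tilde Y$ of $Y_x$ dominates $Y^{\min}$, so $w\in V(\tilde Y)$. Its exceptional curves $E$ satisfy $\omega_{\tilde Y/\oo_K}\cdot E\geq0$. By the definition of $\DD$, the divisor of $dx/h$ on the part of $\tilde Y$ above $\Spec\BB_x$ is $Z-H$, where $Z$ is exceptional and $H\geq0$ has no exceptional component. Thus $Z\cdot E\geq0$ for all $E$ in this part. Negative definiteness gives $Z\leq0$, as claimed.

By \eqref{eq:c} there is therefore some $b\in\BB_x$ with $w(db)\leq c$. Let $u$ be the restriction of $w$ to $K(b)$. As the different of $w/u$ is an integral ideal, $u(db)\leq c$. Let $\psi$ be the characteristic polynomial of $b$ on $\BB_x/G\BB_x$, a free $\oo_K$-module of rank $m=n\deg G$. Then $\psi(b)\in G\BB_x$, so $w(G)\leq u(\psi(b))$.

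Starting from the $b$-line over $\oo_K$, blow up the successive centers $\m_1,\ldots,\m_s$ of $u$ until $u$ becomes a component. Let $\mu_i$ be the multiplicity at $\m_i$ of the strict transform of the divisor $\psi(b)=0$. Then $\mu_i\leq\mu_1\leq m$, and
\[
   u(\psi(b))=\sum_i\mu_i\,u(\m_i)\leq m\sum_iu(\m_i)=m\,u(db)\leq mc. \qedhere
\]
\end{proof}

Apply the proposition to the cover $1/x$, with its constant $c'$. It shows that $w(x)\geq-c'n$ for all $w\in W$. After replacing $x$ by $\pi^{c'n}x$ and choosing $c$ anew, we may make the following assumption.

\begin{ass}\label{ass}
We have $w(x)\geq0$ for all $w\in W$.
\end{ass}

\section{Covers of the projective line}\label{sec:covers}

Assumption \ref{ass} is in force throughout this section.

\subsection{Tame covers}

\begin{prop}\label{prop:tame}
Suppose that the cover is tame. Let $G\in K[x]$ be a nonzero polynomial which vanishes at all finite branch points and has an integral zero. Let $w\in W$, and write $w(G)=b/a$ with $1\leq a\leq N$. Then $w(\omega)\geq0$ for all $\omega\in M(G^a/\pi^b)$.
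\end{prop}

\begin{proof}
Let $v'$ be the restriction of $w$ to $K(x)$. Let $v$ be the largest of the valuations $\inf(v',v_\xi)$, where $\xi$ runs over the integral zeroes of $G$. By (V1), either $v'=v$, or $v'$ lies in a class $U$ at $v$ such that no zero of $G$ specializes to $x_U$. In both cases $v(G)=v'(G)$, so $z:=G^a/\pi^b$ has $v(z)=0$. The reduction of $z$ on $X_v$ has a zero, because $v<v_\xi$ for some $\xi$, and is therefore nonconstant. Hence $V(Y_v)\subset V(Y_z)$. This settles the case $v'=v$.

Now let $v'\in U$ and $0\neq\omega=h\,dx\in M(z)$. The different of a tame extension $w_1/v_1$ has value $1/e_{v_1}-1/e_{w_1}$, so $\wt_{w_1}(dx)=\wt_{v_1}(dx)$. It follows that
\[
   \lambda:=\min_{w_1\in V(Y_v)}w_1(h)>-\wt_v(dx).
\]
The poles of $h$ on $Y_K$ lie above $\infty$ or above zeroes of $G$. So if $e\geq1$ and $e\lambda\in\ZZ$, then $h^e/\pi^{e\lambda}$ is regular at the points of the normal scheme $Y_v$ above $x_U$. One of these is the center of $w$, whence $w(h)\geq\lambda$. By Lemma \ref{lem:mono}, $\wt_w(\omega)\geq\lambda+\wt_{v'}(dx)>0$.
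\end{proof}

Theorem \ref{thm:formula}(a) follows. Indeed, its statement is unchanged by rescaling $x$, so we may assume that $G$ has an integral zero. Every $M(z)$ contains $M$, and $M$ is cut out by the valuations in $W$.

\subsection{The graded reduction}\label{subsec:graded}

For wild covers we need a substitute for the branch locus. We find it in the singularities of the graded reduction, a construction going back to \cite{Tem}. The idea of improving a model inside its bad residue classes is familiar from semistable reduction, see e.g.\ \cite{AW}.

Let $Y$ be a model with reduced special fiber $Y_s$. For $\lambda\in\QQ$ let $\II_\lambda\subset\OO_Y[1/\pi]$ be the coherent sheaf of functions with value $\geq\lambda$ along each vertical component. Define $\II_{>\lambda}$ similarly, and put
\[
    \GG_\lambda:=\II_\lambda/\II_{>\lambda},\qquad \GG:=\bigoplus_\lambda\GG_\lambda .
\]
We write $\tilde h$ for the initial form of a function $h$, and $\Pi:=\tilde\pi$. Then $\GG$ is a sheaf of reduced graded rings, finite over $\OO_{Y_s}[\Pi^{\pm1}]$, with $\GG_0=\OO_{Y_s}$. It embeds in the product of its generic stalks $\gr_wF_Y$. Since $\II_0/\II_1=\OO_Y/\pi\OO_Y$, we have
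\begin{equation}\label{eq:chi}
    \sum_{0\leq\lambda<1}\chi(\GG_\lambda)=\chi(\OO_{Y_K})\geq1-g .
\end{equation}
Let $e$ be a common multiple of the $e_w$. To a homogeneous element $h\in\prod_w\gr_wF_Y$ of degree $\lambda$ we attach the rational function $h^\circ:=h^e/\Pi^{e\lambda}$ on $Y_s$. The normalization $\GG^\nu$ of $\GG$ is graded and finite over $\GG$. Its homogeneous sections are those $h$ for which $h^\circ$ is regular on the normalization of $Y_s$. The quotient $\GG^\nu/\GG$ is supported in finitely many closed points.

\begin{prop}\label{prop:toric}
Let $y\in Y_s$ be a closed point with $\GG_y=\GG^\nu_y$. Then $y$ is a rational singularity.
\end{prop}

\begin{proof}
Put $A:=\OO_{Y,y}$, with maximal ideal $\m$. In degree zero the hypothesis says that $\OO_{Y_s,y}$ is a discrete valuation ring. So $y$ lies on a single component $E_w$, and $A=\{h\in A[1/\pi]\mid w(h)\geq0\}$.

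Call $\ord_y h^\circ$ the {\em order} of a nonzero homogeneous element $h\in\gr_wF_Y$. Degree and order map the group of these elements onto a lattice of rank two, with kernel $\OO_{Y_s,y}^\times$. By hypothesis, $h\in\GG_y$ if and only if its order is nonnegative. Choose $u,\theta\in A[1/\pi]$ such that $\tilde u$ has least positive degree among the elements of order zero, and $\tilde\theta$ has least positive order. Their images form a basis of the lattice. Moreover $\pi\in u^iA^\times$ for some $i>0$. The monoid
\[
   P:=\{(i,j)\in\ZZ^2\mid j\geq0,\ iw(u)+jw(\theta)\geq0\}
\]
is finitely generated, saturated and sharp of rank two, and maps to $A$ by $(i,j)\mapsto u^i\theta^j$. The image of $P\setminus\{0\}$ generates an ideal $J\subset\m$ containing $\pi$.

For $0\neq h\in\m$ there are $a\in A^\times$ and $(i,j)\in P\setminus\{0\}$ with $w(h-au^i\theta^j)>w(h)$. After finitely many such steps the remainder lies in $\pi A$. Hence $J=\m$. This says that $A$, with the chart $P$, is log regular in the sense of \cite[(2.1)]{Kato}. Such singularities are rational (\cite[(10.4), (11.3)]{Kato}).
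\end{proof}

\begin{defn}
Let $U$ be a residue class at $v$, and form $\GG$ on $Y_v$. We put
\[
   \delta(U):=\sum_{y\mapsto x_U}\ \sum_{0\leq\lambda<1}\dim_k\,(\GG^\nu_\lambda/\GG_\lambda)_y ,
\]
and call $U$ {\em critical} if $\delta(U)>0$.
\end{defn}

The next bound holds even when the classes sit at different valuations. This is what keeps our search from branching too often.

\begin{prop}\label{prop:width}
Let $U_1,\ldots,U_s$ be pairwise disjoint critical classes, with key polynomials $\phi_1,\ldots,\phi_s$. Then
\[
    \sum_i\deg\phi_i\ \leq\ \sum_i\delta(U_i)\ \leq\ N .
\]
\end{prop}

\begin{proof}
Let $U$ be a critical class at $v$, with key polynomial $\phi$. The graded module $T:=\bigoplus_{y\mapsto x_U}(\GG^\nu/\GG)_y$ is free of rank $\delta(U)$ over $k[\Pi^{\pm1}]$. Pick a homogeneous $\tau\neq0$ in $T$. A nonzero polynomial $h$ of degree $<\deg\phi$ does not vanish on $U$. So $\tilde h^\circ$ is a unit at $x_U$, and $\tilde h\tau\neq0$. Thus $T$ contains a shifted copy of $\gr_vK[x]_{<\deg\phi}$, which has rank $\deg\phi$. This gives the first inequality.

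Let $U_i$ be a class at $v_i$. Let $X$ be the model with $V(X)=\{v_0,v_1,\ldots,v_s\}$, and $Y$ its normalization in $F_Y$. No $v_j$ lies in $U_i$: this is clear for $j=0$, and otherwise it would force $U_j\subsetneq U_i$. Hence $X\to X_{v_i}$ is an isomorphism near $x_{U_i}$. We regard the $x_{U_i}$ as distinct points of $X$, each lying on a single component. Let $\Sigma\subset Y_s$ be their preimage. Let $\GG'$ be the sheaf on $Y_s$ which equals $\GG^\nu$ at $\Sigma$ and $\GG$ elsewhere. By \eqref{eq:chi},
\[
   \sum_i\delta(U_i)=\sum_{0\leq\lambda<1}\big(\chi(\GG'_\lambda)-\chi(\GG_\lambda)\big)\leq g-1+\sum_{0\leq\lambda<1}h^0(\GG'_\lambda).
\]
It remains to bound the last sum by $n$.

Let $h=(h_w)$ be a global section of $\GG'_\lambda$. Each $h_w^\circ$ is regular on the normalization of $E_w$, hence constant. So for fixed $w$ and $\lambda$ the ratio of two nonzero elements $h_w$ is constant. These elements therefore span a $k$-space of dimension at most $f_w$, which is zero unless $\lambda\in e_w^{-1}\ZZ$.

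Outside $\Sigma$ the function $h^\circ$ is regular on $Y_s$. So if $h_w=0$ and $E_{w'}$ meets $E_w$ outside $\Sigma$, then $h_{w'}=0$. Any component of $X_s$ is joined to $E_{v_0}$ by a chain of components, whose intersection points differ from the $x_{U_i}$. By going-down, this chain lifts to $Y_s$, starting from any given component above the first one. Hence $h$ is determined by the $h_w$ with $w\mid v_0$, and
\[
   \sum_{0\leq\lambda<1}h^0(\GG'_\lambda)\leq\sum_{w\mid v_0}e_wf_w\leq n. \qedhere
\]
\end{proof}

\subsection{The algorithm}

\begin{algorithm}\label{alg:search}
We build a rooted tree of pairs $(\phi,t)$, with root $(x,0)$. For each node $(\phi,t)$ and each critical class $U$ at $v:=v_{\phi,t}$, do the following.
\begin{enumerate}[(1)]
\item Choose a key polynomial $\phi'$ of $U$.
\item Let $t'$ be the least element of $\Far_N$ greater than $v(\phi')$.
\item If $t'\leq cn\deg\phi'$, add $(\phi',t')$ as a child of $(\phi,t)$.
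\end{enumerate}
Output the function $z=\phi^a/\pi^b$ for each node $(\phi,t)$, where $t=b/a$ in lowest terms.
\end{algorithm}

In view of \eqref{eq:Yv}, the following result contains Theorem \ref{thm:formula}(b).

\begin{thm}\label{thm:search}
The tree has at most $1+cnN^3$ nodes, and all of them satisfy $\deg\phi\leq N$. Let $X$ be the model of $\PP^1_K$ defined by the valuations $v_{\phi,t}$. Then the normalization $Y$ of $X$ in $F_Y$ has only rational singularities.
\end{thm}

\begin{proof}
Let $(\phi',t')$ be a child of $(\phi,t)$, and $v=v_{\phi,t}$. We have $j:=\deg\phi'-\deg\phi\geq0$. This is clear at the root, and otherwise $\phi'$ vanishes on the class from which $\phi$ was chosen. If $v(\phi')<v(x^j\phi)$, then $\phi'-x^j\phi$ would have the same initial form as $\phi'$ and smaller degree, contrary to (V2). So $t'>v(\phi')\geq t$.

Hence the path from the root to a node $(\phi,t)$ has length at most
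\[
  \#\big(\Far_N\cap(0,cn\deg\phi]\big)\leq cnN^2\deg\phi .
\]
In any finite subtree containing the root, distinct leaves come from disjoint critical classes. By Proposition \ref{prop:width} their degrees add up to at most $N$. This proves the first assertion.

The model $Y'$ with $V(Y')=V(Y)\cup W$ has only rational singularities, by (R). The map $Y'\to Y$ is an isomorphism away from the centers of the valuations $w\in W\setminus V(Y)$. Take such a $w$, with restriction $v'$ to $K(x)$. Choose a node with $v:=v_{\phi,t}\leq v'$, as far from the root as possible. Then $v'$ lies in a class $U$ at $v$.

Suppose that $U$ is critical, and let $\phi',t'$ be as in the algorithm. We have $v'(\phi')>v(\phi')$, and $v'(\phi')\in\Far_N$ by \eqref{eq:W}. With Proposition \ref{prop:depth} this gives
\[
    t'\leq v'(\phi')\leq cn\deg\phi' .
\]
So $(\phi',t')$ is a node, and $v_{\phi',t'}\leq v'$ by (V3). This contradicts the choice of $(\phi,t)$. Thus $U$ is not critical. By Proposition \ref{prop:toric}, the center of $w$ on $Y_v$ is a rational singularity. By (R), so is its center on $Y$.
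\end{proof}

\section{Computing the lattice over a number field}\label{sec:comp}

In this section we prove Theorem \ref{thm:main}. We regard the curve as a curve $Y_\QQ$ over $\QQ$, with $M_\QQ:=H^0(Y_\QQ,\Omega_{Y_\QQ/\QQ})$. Since $\omega_{Y/\OO_L}=\DD_{L/\QQ}\cdot\omega_{Y/\ZZ}$, and the different $\DD_{L/\QQ}$ is obtained from (T2) below, it suffices to compute $M:=H^0(Y,\omega_{Y/\ZZ})$. Choosing a primitive element and clearing denominators, we may assume that $F_Y=\QQ(x)[y]/(f)$, where $f\in\ZZ[x][y]$ is monic of degree $n$, with discriminant $\Delta\in\ZZ[x]$. The numbers $n$, $g$ and $N$ are polynomially bounded in the input size.

We define $Y_z$, $\BB_z$ and $M(z)$ over $\ZZ$ as before. Their formation commutes with the base change $\ZZ\to\ZZ_p$, so the previous sections apply with $K=\QQ_p$.

\subsection{Algorithmic tools}

All algorithms below are deterministic. We use the following known results.
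\begin{enumerate}
\item[(T1)] Linear systems and Hermite normal forms over $\ZZ$, $\QQ[x]$ and $\FF_p[x]$ can be handled in polynomial time (\cite{KB}, \cite{KKS}).
\item[(T2)] A $p$-maximal order of a number field can be computed in polynomial time. So can the maximal order, given an oracle for $\rad$ (\cite{Chi}, \cite{BL}). This extends to finite \'etale $\QQ$-algebras, since polynomials over $\QQ$ can be factored in polynomial time (\cite{LLL}).
\item[(T3)] The maximal ideals of a finite commutative $\FF_p$-algebra can be computed in time polynomial in its dimension and in $p$, by Berlekamp's method.
\end{enumerate}
We will use (T3) only for $p\leq n$. The separation of small primes from the large, tame ones is modeled on \cite{BL}.

Let $B$ be the integral closure of $\QQ[x]$ in $F_Y$. The first part of the next lemma is standard. We give a short proof using the saturation method of \cite{GL}.

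\begin{lem}\label{lem:generic}
The following can be computed in time polynomial in the input size and in $j$:
\begin{enumerate}[(a)]
\item a $\QQ[x]$-basis of $B$, and $\QQ$-bases of $M_\QQ$ and of $H^0(Y_\QQ,x^*\OO(j))$;
\item an integer $\gamma\geq1$ such that, for every prime $p$, a relation \eqref{eq:c} holds over $\QQ_p$ with $c=v_p(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $\rho\in\QQ[x]$ with $\rho(\alpha)=0$ and $\rho'(\alpha)=1$ at all zeroes $\alpha$ of $\Delta$. The derivation $\theta:=\rho\,d/dx$ preserves $B$. It multiplies the leading term $(x-\alpha)^\mu$ of a Puiseux series by $\mu$. So its eigenvalues are nonnegative rational numbers on $B/\Delta B$ and negative ones on $\Delta^{-1}B/B$.

Let $\Lambda_i$ be the $\QQ[x]$-span of the $\theta^s(y^l)$ with $s\leq i$ and $l<n$. These generators have size polynomial in $i$ and the input. As $\Lambda_0\subset\Lambda_i\subset B\subset\Delta^{-1}\Lambda_0$, the module $\Lambda:=\Lambda_{n\deg\Delta}$ is stable under $\theta$. Then $B/\Lambda$ is the sum of the generalized eigenspaces of $\theta$ on $\Delta^{-1}\Lambda/\Lambda$ with nonnegative eigenvalues. This yields $B$. In the same way we get the integral closure $B_\infty$ of $\QQ[1/x]$.

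The spaces in question are $B^\vee dx\cap B_\infty^\vee\,d(1/x)$ and $B\cap x^jB_\infty$. The matrix relating the bases of $B$ and $B_\infty$ bounds the degrees of the coordinates of their elements, so both are found by linear algebra over $\QQ$.

(b) Scale a basis $b_1,\ldots,b_n$ of $B$ so that it lies in $\BB_x$. Let $b_1^*,\ldots,b_n^*$ be the dual basis for the trace, and put $b_0:=x$. The conditions $h_ib_l^*\in B$ and $\sum_{i=0}^nh_i\,db_i/dx=1$ on $h_0,\ldots,h_n\in B$ form a linear system over $\QQ[x]$. It is solvable because $Y_\QQ$ is smooth. Compute a solution, and let $\gamma$ be a common denominator of the coordinates of all $h_ib_l^*$. Since $\BB_x^\vee\subset\sum_l\ZZ[x]b_l^*$, we have $\gamma h_i\in\DD$.
\end{proof}

\subsection{The lattice $M(z)$}

Let $z\in\QQ[x]$ be nonconstant, and put $r:=[F_Y:\QQ(z)]$ and $m_0:=g+r$. We write $\OO(m)$ for the pullback of $\OO(m\infty)$ from the $z$-line, and put $H_m:=H^0(Y_\QQ,\OO(m))\subset B$. Given a prime $p$, we form the sheaves of \S\ref{subsec:graded} on $Y_z\otimes\ZZ_p$.

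\begin{lem}\label{lem:vanish}
Let $m\geq m_0$. Then $z_*\GG_\lambda(m)$ is a sum of line bundles of nonnegative degree on $\PP^1_{\FF_p}$, and
\[
   H^0(\GG_\lambda(m))=H^0(\II_\lambda(m))/H^0(\II_{>\lambda}(m)).
\]
Moreover, $H_m\cap\BB_z$ generates $\BB_z$ as a $\ZZ[z]$-module.
\end{lem}

\begin{proof}
The sheaf $\bigoplus_{0\leq\lambda<1}z_*\GG_\lambda$ is torsion free of rank $r$, hence equal to $\bigoplus_{i=1}^r\OO(a_i)$. If $h$ is a global section of $\GG_\lambda(-1)$, then $h^\circ$ is a section of a negative line bundle on a reduced projective curve. So $h=0$, and all $a_i\leq0$. By \eqref{eq:chi} we have $\sum_i(a_i+1)\geq1-g$. Therefore all $a_i>-m_0$.

This gives the first claim, and $H^1(\GG_\lambda(m))=0$. The sheaf $\II_\lambda/p\II_\lambda$ is a successive extension of sheaves $\GG_\mu$. By Nakayama's lemma, $H^1(\II_\lambda(m))=0$ and $z_*\II_\lambda(m)$ is globally generated, for all $\lambda$. The second claim follows. For the third, take $\lambda=0$ and let $p$ vary.
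\end{proof}

The next lemma reduces the normalization of a surface to a single ring of integers. Let $m\geq m_0$, and let $\ell>2rm+1$ be a prime, with cyclotomic polynomial $\Phi_\ell$. The discriminant of $B$ over $\QQ[z]$ has degree less than $2m_0$, by the Riemann--Hurwitz formula. Hence $E:=B/\Phi_\ell(z)B$ is an \'etale algebra over $\QQ(\zeta_\ell)$. Let $\bar h\in E$ denote the image of $h\in B$.

\begin{lem}\label{lem:cyclo}
Let $h\in H_m$. Then $h\in\BB_z$ if and only if $\bar h$ is integral over $\ZZ$. For $p\neq\ell$ we have
\[
   \min_{w\in V(Y_z\otimes\ZZ_p)}w(h)=\min_{\mathfrak P\mid p}v_{\mathfrak P}(\bar h),
\]
where $\mathfrak P$ runs over the primes of $E$ above $p$ and $v_{\mathfrak P}(p)=1$.
\end{lem}

\begin{proof}
Let $T^r+\sum_ic_i(z)T^{r-i}$ be the characteristic polynomial of $h$ over $\QQ(z)$. Then $c_i\in\QQ[z]$ has degree at most $im<\ell-1$. The characteristic polynomial of $\bar h$ has the coefficients $c_i(\zeta_\ell)$. Since $1,\zeta_\ell,\ldots,\zeta_\ell^{\ell-2}$ is an integral basis, $c_i(\zeta_\ell)$ is integral if and only if $c_i\in\ZZ[z]$. This proves the first claim.

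As $p$ is unramified in $\QQ(\zeta_\ell)$, the least valuation of $c_i(\zeta_\ell)$ at a prime above $p$ equals the Gauss valuation $\nu_i$ of $c_i$. By the Newton polygon, both sides of the formula equal $\min_i\nu_i/i$.
\end{proof}

\begin{cor}\label{cor:Mz}
The lattice $M(z)\otimes\ZZ_{(p)}$ can be computed in time polynomial in the sizes of the curve, of $z$ and of $p$. With an oracle for $\rad$, the same holds for $M(z)$.
\end{cor}

\begin{proof}
Take $m=m_0$ and $\ell$ as small as possible. By Lemma \ref{lem:generic}, Lemma \ref{lem:cyclo} and (T2), we obtain a basis of $H_m\cap\BB_z$, or of its localization at $p$. By Lemma \ref{lem:vanish}, it suffices to impose the condition in \eqref{eq:trace} for $h$ in this basis. This is linear algebra over $\ZZ$.
\end{proof}

\subsection{Finding the critical classes}

\begin{lem}\label{lem:critical}
Let $(\phi,b/a)$ be a node of Algorithm \ref{alg:search} over $\QQ_p$, with $\phi\in\ZZ[x]$, and put $v=v_{\phi,b/a}$ and $z=\phi^a/p^b$. For each critical class at $v$ one can compute a key polynomial $\phi'$ and the value $v(\phi')$. The total time is polynomial in $p$ and in the sizes of the curve and of $z$.
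\end{lem}

\begin{proof}
By \eqref{eq:Yv} we may work on $Y_z\otimes\ZZ_p$. Let $R=\bigoplus_\lambda R_\lambda$ be the ring of sections of $\GG$ over the affine $z$-line. Only degrees $\lambda\in\Far_r$ occur.

{\em A presentation of $R$.} Apply Lemma \ref{lem:cyclo} with $m=2m_0$ and $\ell\neq p$. By (T2) and (T3) we can compute the ideals $\prod_{\mathfrak P}\mathfrak P^{\lceil\lambda e_{\mathfrak P}\rceil}$ in a $p$-maximal order of $E$. Their preimages give the lattices $H^0(\II_\lambda(m))$ for $m\leq2m_0$ and $\lambda\in\Far_r\cap[0,1]$. By Lemma \ref{lem:vanish} we obtain the subspaces $H^0(\GG_\lambda(m))\subset R_\lambda$ for $m_0\leq m\leq2m_0$, together with the multiplication maps between them.

Let $T_1,\ldots,T_s$ be the union of bases of the spaces $H^0(\GG_\lambda(m_0))$, $0\leq\lambda<1$. The first claim of Lemma \ref{lem:vanish} has three consequences:
\begin{itemize}
\item the $T_i$ generate $R$ as a module over $\FF_p[z,\Pi^{\pm1}]$;
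\item their relations are generated by those of degree at most one in $z$;
\item the elements $1$ and $T_iT_j$ are combinations of the $T_l$ with coefficients of degree at most $m_0$ in $z$.
\end{itemize}
These relations and combinations are found by linear algebra over $\FF_p$. Together they present the algebra $R$.

{\em The singular locus.} The ring $R$ is reduced and of pure dimension two. Since a power of each homogeneous element lies in $\Pi^\ZZ R_0$, the homogeneous primes of $R$ correspond to the primes of $R_0$. The nonminimal ones $\q_y$ correspond to the closed points $y$ of $\Spec R_0$. The ring $R/\q_y$ is finite over $\FF_p[\Pi^{\pm1}]$, and its nonzero homogeneous elements are units. So $\q_y$ has height one, and the curve $\Spec R/\q_y$ meets the locus $\Pi=1$ in a finite nonempty set.

The singular locus of $R$ is defined by a homogeneous ideal, so it is a finite union of these curves. The curve of $y$ occurs if and only if $R_{\q_y}$ is not normal, that is, $\GG_y\neq\GG^\nu_y$. As $\FF_p$ is perfect, the singular locus is also the support of $\Omega^3_{R/\FF_p}$. Hence
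\[
    \Theta:=\Omega^3_{R/\FF_p}\big/(\Pi-1)\,\Omega^3_{R/\FF_p}
\]
is finite-dimensional. Our presentation of $R$ gives a presentation of $\Theta$ over $\FF_p[z]$ of polynomial size. By (T1) we get a basis of $\Theta$ and the matrices of $z$ and of the $T_i$. Apply (T3) to the algebra generated by these matrices. We obtain homomorphisms $\epsilon$ from $R$ to finite fields, one for each singular point with $\Pi=1$.

{\em Key polynomials.} Each $\epsilon$ belongs to a critical class $U$, and every critical class occurs. A polynomial $h$ vanishes on $U$ if and only if $\epsilon(\tilde h)=0$. Find the least $j$ such that, for some $\lambda\in[0,1)$, the map $\epsilon$ has a nonzero kernel on
\[
    \{h\in\QQ[x]_{\leq j}\mid v(h)\geq\lambda\}\,\big/\,\{h\in\QQ[x]_{\leq j}\mid v(h)>\lambda\}.
\]
By Proposition \ref{prop:width} we have $j\leq N$, so this takes place inside $H_{m_0}$. Lift a nonzero element of the kernel and divide by its leading coefficient. The result is a key polynomial $\phi'$ of $U$, of known value. Another homomorphism belongs to the same class if and only if it kills $\tilde\phi'$.
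\end{proof}

\subsection{An algorithm for arbitrary curves}

\begin{algorithm}\label{alg:main}
The input is the curve $Y_\QQ$.
\begin{enumerate}[(1)]
\item Compute the integer $\gamma'$ of Lemma \ref{lem:generic} for the cover $1/x$. Replace $x$ by $(\gamma')^nx$ and adjust $f$. Compute $\gamma$ for the new cover, and put $\gamma_0:=\rad(\gamma)$.
\item Put $G:=x\Delta$, let $\kappa$ be its content, and put $C:=\lceil\log_2\kappa\rceil+n\deg G\,\lceil\log_2\gamma\rceil$. Let $\mathcal Z$ consist of $x$ and the functions $G^a/\gamma_0^{\,b}$ with $1\leq a\leq N$ and $0\leq b\leq aC$.
\item For each prime $p\leq n$, run Algorithm \ref{alg:search} over $\QQ_p$ with $c=v_p(\gamma)$, and add its output to $\mathcal Z$. Reduce the coefficients of each new node modulo $p^{cnN+1}$.
\item Output $\bigcap_{z\in\mathcal Z}M(z)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
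After Step (1), Assumption \ref{ass} holds at every prime. The rounding in Step (3) is harmless. A new node has $v(\phi')<cnN$, so the initial form of $\phi'$ does not change, and it remains a key polynomial of the same class.

Each $M(z)$ contains $M$, so it suffices to check that the output agrees with $M$ at each prime $p$. For $p\leq n$ this is Theorem \ref{thm:search}. If $p\nmid\gamma$, then $c=0$, and the same theorem shows that $M(x)$ agrees with $M$ at $p$. Otherwise the cover is tame over $\QQ_p$ and $\gamma_0$ is a uniformizer. By Proposition \ref{prop:depth} we have $0\leq w(G)\leq C$ for all $w\in W$. So Proposition \ref{prop:tame} gives the claim.

By Theorem \ref{thm:search}, Step (3) creates polynomially many nodes. After rounding, their sizes are bounded by one polynomial in the input size, whatever their position in the tree. Each is processed in polynomial time by Lemma \ref{lem:critical}, since $p\leq n$. Hence $\mathcal Z$ has polynomial size. The lattices $M(z)$ are computed by Corollary \ref{cor:Mz}, and their intersection is the dual of the sum of their duals. So the algorithm runs in polynomial time with an oracle for $\rad$.

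For (a), replace $\gamma_0$ by $p$ and $M(z)$ by $M(z)\otimes\ZZ_{(p)}$. Then no oracle is needed.

It remains to compute $\rad(D)$ using an oracle for $M$. We may assume that $D$ is odd. Write $D=dm^2$ with $d$ squarefree, and consider the elliptic curve $y^2=x^3-D^2x$ over $\QQ$. Substituting $x=m^2x_1$ and $y=m^3y_1$ gives $y_1^2=x_1^3-d^2x_1$. This equation has discriminant $64d^6$, so it is minimal at all odd primes. Hence $M$ is generated by $dx_1/y_1=m\,dx/y$, up to a power of $2$. So $M$ reveals $m$ and $d$. As $\rad(D)=\mathrm{lcm}(d,\rad(m))$ and $m\leq\sqrt D$, we conclude by recursion.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}
Consider the genus-$2$ curve $y^2=G:=(x^2-5)^3-5^5$ over $\QQ_5$. In \cite[Example 5.2]{KW}, seven valuations of $K(x)$ are used to show that $M=\langle5,x\rangle\,dx/y$. Here one term of the formula in Theorem \ref{thm:formula}(a) is enough. The function $z=G/5^3$ has nonconstant reduction at $v=v_{x,1/2}$. This valuation has a unique extension $w$ to $F_Y$, with $e_wf_w=2=g$. We have $\wt_w(dx)=w(y)=3/2$ and $w(x)=1/2$. So $w$ alone cuts out $\langle5,x\rangle\,dx/y$, and $M=M(z)$.
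\end{exa}

The remaining examples use the following consequence of adjunction. Let $Y\subset\PP^2_{\oo_K}$ be a plane model with a closed point $P$ of multiplicity $\mu$. Let $\sigma:Y'\to Y$ be the blow-up of $P$, with exceptional divisor $E$. Then
\begin{equation}\label{eq:adj}
    \omega_{Y'/\oo_K}=\sigma^*\omega_{Y/\oo_K}\big((2-\mu)E\big).
\end{equation}
If $\mu\geq3$, a form which generates $\omega_{Y/\oo_K}$ at $P$ therefore has a pole on $Y'$. It keeps a pole on the normalization of $Y'$, and so it is not integral.

\begin{exa}
Let $Y_K$ be the genus-$3$ curve $y^4=x^3+1$ over $\QQ_2$. The branch locus and the special fiber already have normal crossings on $\PP^1_{\ZZ_2}$. With $u=y-1$ the equation reads
\[
    u^4+4u^3+6u^2+4u=x^3 .
\]
The special fiber of this plane model is smooth away from $P=(2,x,u)$. So the model is normal and equals $Y_x$. Thus $M(x)=\langle1,u,x\rangle\,\eta$, where $\eta=dx/4y^3$.

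The tangent cone at $P$ is the smooth cubic $\Pi u^2+\Pi^2u=x^3$. One blow-up therefore gives a regular model, with a new component $w$ of genus one. We have $w(x)=w(u)=1$, and $w(\eta)=-1$ by \eqref{eq:adj}. Hence
\[
    M=\langle2,\ y-1,\ x\rangle\,\eta\ \neq\ M(x).
\]
Algorithm \ref{alg:search} finds $w$ as follows. At $v_0$ we have $R=\FF_2[\Pi^{\pm1},x,u]/(u^4-x^3)$. The only critical class is $v(x)>0$. It has $\delta=3$ and contains no branch point. As $N=6$, the algorithm passes through $v_{x,t}$ for $t=\frac16,\frac15,\ldots,1$. Indeed, for $t<1$ the center of $w$ is not a rational singularity, so the class containing $v_{x,1}$ is critical by Proposition \ref{prop:toric}. We obtain $M=M(x)\cap M(x/2)$.
\end{exa}

In our last example the critical class can be moved freely without changing the equation modulo $p$.

\begin{proof}[Proof of Theorem \ref{thm:no}]
Scale $H$ so that it is integral with nonzero reduction $\bar H$. Choose $\bar s\neq0$ and $\bar\beta$ in a finite field $k$ of characteristic $p$ with $\bar H(\bar s^{\,n},\bar\beta)\neq0$. Let $K/\QQ_p$ be unramified with residue field $k$, choose lifts $s,\beta\in\oo_K$, and put
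\[
    \alpha:=s^n-p\beta^n .
\]
Both $H(\alpha,x)$ and $px^n+\alpha$ are units at the point $x=\bar\beta$ of $\PP^1_{\oo_K}$. So we obtain a regular model $X$ with the required normal crossings by blow-ups away from this point.

Take homogeneous coordinates $(\xi:u:\tau)$ with $x=\beta+\xi/\tau$ and $y=s+u/\tau$. The plane model of $Y_K$ is
\[
    (u+s\tau)^n-(s\tau)^n=p\,\big((\xi+\beta\tau)^n-(\beta\tau)^n\big).
\]
Its special fiber is $u^n=0$. The left side lies in $(p,u)^2$, and the right side is congruent to $p\xi^n$ modulo $p^2$. Hence the model is regular away from the point $P=(p,\xi,u)$, which lies above $x=\bar\beta$. It is therefore normal. As it is finite over $\PP^1_{\oo_K}$, it equals $Y_x$. The map $Y\to Y_x$ modifies only regular points, so $M_Y=M(x)$.

The form $\eta=dx/ny^{n-1}$ lies in $M(x)$ and generates the canonical sheaf at $P$. Since $p^2\mid n$ and $p\mid\binom n2$, both sides of the equation lie in $(p,\xi,u)^3$. By \eqref{eq:adj}, $\eta\notin M$.
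\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AW} K.~Arzdorf and S.~Wewers, \emph{Another proof of the semistable reduction theorem}, arXiv:1211.4624.

\bibitem{vB} R.~van Bommel, \emph{Efficient computation of BSD invariants in genus 2}, arXiv:2002.04667.

\bibitem{BL} J.~A. Buchmann and H.~W. Lenstra, Jr., \emph{Approximating rings of integers in number fields}, J. Th\'eor. Nombres Bordeaux \textbf{6} (1994), 221--260.

\bibitem{Chi} A.~L. Chistov, \emph{The complexity of constructing the ring of integers of a global field}, Soviet Math. Dokl. \textbf{39} (1989), 597--600.

\bibitem{Dok} T.~Dokchitser, \emph{Models of curves over discrete valuation rings}, Duke Math. J. \textbf{170} (2021); arXiv:1807.00025.

\bibitem{GL} R.~G\'erard and A.~H.~M. Levelt, \emph{Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier \textbf{23} (1973).

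\bibitem{KKS} E.~Kaltofen, M.~S. Krishnamoorthy and B.~D. Saunders, \emph{Fast parallel computation of Hermite and Smith forms of polynomial matrices}, SIAM J. Algebraic Discrete Methods \textbf{8} (1987).

\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979).

\bibitem{Kato} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem{KMW} E.~Kaya, M.~Maex and A.~Waeterschoot, \emph{Jumps of Jacobians via orthogonal canonical forms}, arXiv:2308.10241.

\bibitem{Kun} S.~Kunzweiler, \emph{Differential forms on hyperelliptic curves with semistable reduction}, arXiv:1902.07784.

\bibitem{KW} S.~Kunzweiler and S.~Wewers, \emph{Integral differential forms for superelliptic curves}, Math. Comp. (2025); arXiv:2003.12357.

\bibitem{LM} C.~Lehr and M.~Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. \textbf{135} (2006).

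\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, Jr. and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{Liu25} Q.~Liu, \emph{Desingularization of double covers of regular surfaces}, arXiv:2504.16808.

\bibitem{Mac} S.~MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{Mus1} S.~Muselli, \emph{Models and integral differentials of hyperelliptic curves}, arXiv:2003.01830.

\bibitem{Mus2} S.~Muselli, \emph{Regular models of hyperelliptic curves}, arXiv:2206.10420.

\bibitem{MN} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).

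\bibitem{NN} J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities I. Generalities and examples}, Math. Ann. \textbf{375} (2019).

\bibitem{OS} A.~Obus and P.~Srinivasan, \emph{Minimal regular normal crossings models of superelliptic curves}, arXiv:2506.24091.

\bibitem{Tem} M.~Temkin, \emph{On local properties of non-Archimedean analytic spaces II}, Israel J. Math. \textbf{140} (2004).

\end{thebibliography}

\end{document}
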